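# Finite-sample control of false links in one-to-one record linkage without training data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two files without a common identifier are usually linked under the constraint that no record is used twice. The share of false links is then measured by manual inspection, by a model of the recording errors, or with synthetic decoys. Outside a model, no finite-sample guarantee has been available without inspection. This work gives one for the case where the two records of a unit are exchangeable. The files are pooled, the records are paired by any algorithm that does not see their file, and the pairs that fall within one file are counted. This count bounds the false links at all thresholds simultaneously, and it controls the false discovery rate. For linkage on exact keys, a similar bound holds without exchangeability when the units are identically distributed. Finally, a necessary and sufficient condition identifies the procedures whose accuracy can be estimated consistently. The usual unique-link and assignment rules can fail it, even with perfect decoys.

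## 1 Introduction

Record linkage joins the records of the same unit across two files, using variables such as names and dates (Fellegi and Sunter, 1969). When neither file has duplicates, the links are normally required to be one-to-one (Jaro, 1989). Some links are false, and they bias the analysis of the linked data (Lahiri and Larsen, 2005). Measuring their proportion without labelled pairs is a long-standing problem (Belin and Rubin, 1995; Winkler, 2007). Keeping it below a stated level, with a stated probability, is harder still.

Three kinds of label-free methods exist. The first derives the error rates from a model of the comparisons. It can accommodate the one-to-one constraint (Chipperfield and Chambers, 2015; Sadinle, 2017), but its conclusions depend on the model. The second uses the number of links per record (Blakely and Salmond, 2002; Dasylva and Goussanou, 2022). It allows dependent variables, but each pair must be decided in isolation, which rules out the constraint. The third, closest to this work, adds synthetic records and counts their links (Robach, Hof and van de Wiel, 2025). Its estimate is unbiased if the synthetic records behave like unmatched ones and do not disturb the linkage. It comes without a finite-sample bound, and current software selects thresholds from such point estimates (Robach, van de Wiel and Hof, 2026).

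The present work gives what appears to be the first finite-sample solution that needs no labels, error model or synthetic data. There are three results.

1. If the two records of a unit are exchangeable, every algorithm that pairs the pooled records can be calibrated to a prescribed false discovery level (Theorems 1 and 2).
2. If the units are independent and identically distributed (iid), linkage on exact keys can be certified with no symmetry between the files (Theorem 3).
3. The procedures with a consistently estimable accuracy are characterized (Theorem 4). This shows why ordinary one-to-one rules have to be modified.

Several ingredients are borrowed. Pairing a pooled sample and counting the mixed pairs is the device of Rosenbaum's (2005) two-sample test. Counting decoys goes back to Elias and Gygi (2007) and Barber and Candès (2015). Simultaneous bounds from a maximal inequality are due to Katsevich and Ramdas (2020). Their bounds need independent null signs, and record linkage does not provide these.

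Sections 2 and 3 give the setting and background, Section 4 the methodology, and Section 5 some examples. Formal statements and proofs are in the appendices.

## 2 Notations and assumptions

### 2.1 Units and files

Each unit has at most one record in file $A$ and at most one in file $B$. Record values lie in a common space. The following assumptions are used.

- **(A1)** The units are independent, but need not be identically distributed.
- **(A2)** Given that a unit is in both files, its two record values are exchangeable.
- **(A3)** For every unit and every set $E$ of values,
$$P(\text{in }A\text{ only, value in }E)\ \ge\ P(\text{in }B\text{ only, value in }E).$$

The files are called *balanced* if (A3) holds with equality.

For example, let each unit have latent characteristics. Given these, let it enter the files independently with probabilities $p_A\ge p_B$, and let its records be independent outputs of one recording process. Then (A2) and (A3) hold. The recording process and the capture probabilities may depend on the latent characteristics in any way, and the variables within a record may be dependent.

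The *pool* is the set of all records, shuffled uniformly and stripped of any indication of their file. Record $u$ has the sign $\sigma_u=1$ if it comes from $A$, and $\sigma_u=-1$ otherwise. Let $\mathcal G$ be generated by the pooled values, the unit of each record, and any auxiliary randomization. Put $m_u=E[\sigma_u\mid\mathcal G]$.

By (A1), the signs of different units are independent given $\mathcal G$. By (A2), $m_u=0$ when the unit of $u$ has two records. By (A3), $m_u\ge0$ when it has one.

### 2.2 Links and errors

A pair of records is *matched* if it comes from one unit, and *unmatched* otherwise. A linked pair is a true positive if matched and a false positive if not. The false discovery proportion (FDP) is the number of false positives divided by the number of links, with $0/0=0$. Its expectation is the false discovery rate (FDR).

A *blind list* is a $\mathcal G$-measurable sequence of disjoint pairs from the pool. Any algorithm that sees only the pool and returns a ranked matching produces a blind list. A listed pair is a *link* if its signs differ, and a *decoy* if they agree.

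Among the first $k$ pairs, let $X_k$, $D_k$, $TP_k$ and $FP_k$ count the links, decoys, true positives and false positives. The counts $X_k$ and $D_k$ are observed. Since a matched pair is never a decoy, $FP_k+D_k$ is the number of unmatched pairs among the first $k$.

## 3 Background

### 3.1 Counting decoys

In multiple testing, suppose that each null hypothesis becomes a discovery or a decoy according to an independent fair coin. Barber and Candès (2015) show that the FDR is then at most $\alpha$ if one stops at
$$\max\{k:\ 1+D_k\le\alpha X_k\}.\tag{1}$$

### 3.2 Dependence among unmatched pairs

Rule (1) does not carry over to record linkage. Let one unit have the records $u,u'$ and another the records $v,v'$, and suppose that $uv$ and $u'v'$ are both listed. Call this a *swap*. Since $\sigma_{u'}\sigma_{v'}=\sigma_u\sigma_v$, the two pairs are both links or both decoys.

Longer cycles of errors impose similar constraints, and the analyst cannot tell where they are. With swaps, rule (1) can have an FDR arbitrarily close to $2\alpha$ (Proposition 1).

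## 4 Methodology

### 4.1 Linking the pool

The first step is to build a blind list. A simple choice is the *greedy list*: score the pooled pairs, scan them by decreasing score, and keep each pair that is disjoint from those already kept. Ties are broken without the signs.

The score may be trained on the pool itself. Existing two-file software may also be run on random splits of the pool, with each pair scored by how often it is linked. These choices affect only the power of the method.

### 4.2 Bounding the false positives

Before looking at the signs, fix $\delta,\alpha\in(0,1)$ and $t\in(0,1)$. Define
$$\gamma=\frac{-\log(1-t)}{\log(1+t)},\qquad c=\frac{2\log(2/\delta)}{\log(1+t)},\qquad U_k=\gamma D_k+c.\tag{2}$$
By Theorem 1, with probability at least $1-\delta$, the inequality $FP_k\le U_k$ holds for every $k$. The proposed linkage consists of the links among the first $\hat k$ pairs, where
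$$\hat k=\max\{k:\ U_k\le\alpha X_k\},\tag{3}$$
and $\hat k=0$ if there is no such $k$. It is one-to-one, and it satisfies
$$P(\mathrm{FDP}>\alpha)\le\delta,\qquad \mathrm{FDR}\le\alpha\left(1+\frac{\delta}{\log(2/\delta)}\right).$$
Dividing $\alpha$ by the last factor gives FDR control at the nominal level.

The same event certifies any other linkage $L$, however it was obtained. If $L_k$ denotes the links among the first $k$ pairs, then $L$ has at most $\min_k\{U_k+|L\setminus L_k|\}$ false positives.

### 4.3 Accuracy and power

For balanced files, $D_k$ is unbiased for $FP_k$. Its error has the order of the square root of the number of unmatched pairs, which is optimal. The factor 2 in $c$ is also necessary (Theorem 2 and Proposition 1).

Hiding the files costs little when the target precision is high. With probability at least $1-\delta$, the greedy linkage misses at most $4\alpha X_{\hat k}$ of the matched pairs whose score reaches its threshold. A rule that sees the files and uses the same candidates cannot gain more than this. Theorem 2 also shows that the selected threshold is nearly as liberal as one chosen with knowledge of the truth.

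When $A$ is much larger than $B$, the bound is valid but conservative. One may then split $A$ at random into $J$ parts, link each part to $B$ with $\delta/J$ in place of $\delta$, add the bounds, and discard conflicting links. In the example of Section 2.1, the assumptions persist if $p_A/J\ge p_B$.

### 4.4 Departures from exchangeability

Assumptions (A2) and (A3) may be replaced by a sensitivity parameter $\Gamma\ge1$ such that, almost surely,
$$m_um_v\ \ge\ -\frac{\Gamma-1}{\Gamma+1}\quad\text{for every unmatched listed pair }uv.\tag{4}$$
The guarantees of Section 4.2 then hold with the constants given in Theorem 1. Asymmetry acts only at second order. If every record has conditional probability between $0.4$ and $0.6$ of coming from $A$, then $\Gamma=13/12$ suffices.

Some condition of this kind is needed. If the values reveal the file, a list can avoid all decoys while every link is false.

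### 4.5 Exact keys without symmetry

Many linkages reduce each record to a *key*, such as a phonetic code joined to a birth date. They link a key value when it occurs exactly once in each file. Let $D^A$ count the key values that occur twice in $A$ and never in $B$, and define $D^B$ likewise.

For iid units with arbitrary recording errors,
$$E[FP]\le 2\sqrt{E[D^A]\,E[D^B]},$$
and Theorem 3 gives a finite-sample counterpart. The key may be computed differently in the two files. It may also be randomized, as in locality-sensitive hashing. With $J$ keys, the bounds at level $\delta/J$ add up, and their sum covers any linkage selected from the $J$ sets of links.

### 4.6 Procedures that see the files

It is natural to ask whether an ordinary one-to-one rule could be assessed directly. Theorem 4 answers this for files made of $n$ copies of a block of records. If the rule satisfies an explicit linear condition, its number of false positives can be estimated with error $O(\sqrt n)$. Otherwise every estimator has a worst-case error of order $n$.

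Blind lists satisfy the condition. Two standard rules do not, as shown next.

## 5 Examples

The first example illustrates the size of the bound. Table 1 evaluates (2) for $\delta=0.05$, where the factor in the FDR bound is below $1.014$. With $t=0.1$, a list containing 100,000 links and 900 decoys is certified to have an FDP below 1.08%.

**Table 1.** Values of the bound for $\delta=0.05$.

| $t$ | $\gamma$ | $c$ | $D_k$ | $\lfloor U_k\rfloor$ |
|---|---|---|---|---|
| 0.5 | 1.710 | 18.2 | 25 | 60 |
| 0.2 | 1.224 | 40.5 | 200 | 285 |
| 0.1 | 1.105 | 77.4 | 900 | 1072 |
| 0.05 | 1.051 | 151.2 | 3000 | 3305 |

The second example concerns a block of four records $1,2,3,4$, with candidate pairs $12$, $23$ and $34$. Only candidates whose records lie in different files are eligible. The *unique-link rule* keeps an eligible pair if it meets no other eligible pair. The *assignment rule* takes a matching of eligible pairs with maximum weight, where $12$, $23$ and $34$ have weights $2$, $1$ and $2$.

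Consider two scenarios for the set of matched pairs, each uniform over three possibilities:
$$\text{I}:\ \{23,14\},\ \{12\},\ \{34\};\qquad\qquad \text{II}:\ \{12,34\},\ \{23\},\ \{14\}.$$
Each unit places its records in the files by a fair coin. In both scenarios, the products $\sigma_1\sigma_2$, $\sigma_2\sigma_3$, $\sigma_3\sigma_4$ and $\sigma_1\sigma_4$ have mean $-1/3$, and $\sigma_1\sigma_2\sigma_3\sigma_4$ has mean $1/3$. All other nonempty products have mean zero. The observed files therefore have the same law.

**Table 2.** Expected true positives per block.

| Rule | Scenario I | Scenario II |
|---|---|---|
| Unique link | $(\frac12+\frac12+\frac12)/3=\frac12$ | $(1+\frac14+0)/3=\frac5{12}$ |
| Assignment | $(\frac12+1+1)/3=\frac56$ | $(2+\frac14+0)/3=\frac34$ |

For either rule, the scenarios differ by $1/12$ per block. With $n$ blocks, every estimator of the false positives thus has a worst-case mean absolute error of at least $n/24$. Synthetic records cannot help, even if they are drawn from the exact record distribution of each file, because these distributions are the same in both scenarios.

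## 6 Conclusion

The false links of a one-to-one linkage can be controlled in finite samples without labels or an error model. For general algorithms, this is achieved by hiding the file of each record, and it requires exchangeable records or a bound on the departure from exchangeability. For exact keys, iid units are enough. The accuracy of ordinary one-to-one rules is in general not identified under (A1)–(A3), although it can be bounded.

The methods assume independent units and files without duplicates, and they have not been evaluated here on real data. Extensions to households and to files with duplicates remain open.

## Appendix A. Guarantees for blind lists

Two cases are treated together.

- **Case I:** (A1)–(A3) hold. Put $\Gamma=1$ and $r=2$.
- **Case II:** (A1) and (4) hold. Put $r=3$.

For $0<t<1/\Gamma$, let
$$\theta=\log(1+t),\qquad \gamma=\frac{-\log(1-\Gamma t)}{\theta},\qquad c=\frac{r\log(r/\delta)}{\theta}.$$
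In Case I these are the constants in (2). Define $U_k=\gamma D_k+c$, and define $\hat k$ by (3). For a listed pair $e$, let $\xi_e$ indicate that it is a link.

The first lemma handles the dependence described in Section 3.2.

**Lemma 1.** *Given $\mathcal G$, the unmatched listed pairs can be divided into $r$ classes such that the $\xi_e$ are independent within each class. Each has mean at most $\Gamma/(1+\Gamma)$. In Case I with balanced files, each has mean $1/2$.*

*Proof.* Condition on $\mathcal G$. An unmatched pair $uv$ involves two different units, so
$$E[\xi_{uv}]=(1-m_um_v)/2.$$
This gives the statements about the means.

Form a multigraph whose vertices are the units and whose edges are the unmatched listed pairs. It has no loops. Its degrees are at most two, because a unit has at most two records and the listed pairs are disjoint. Each component with an edge is therefore a path, or a cycle of length at least two.

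In Case II, colour the edges with three colours so that adjacent edges differ. Edges of one colour involve disjoint sets of units, so their indicators are independent.

In Case I, write a component as $i_0,e_1,i_1,\dots,e_L,i_L$, where $i_L=i_0$ for a cycle. For $1\le j<L$, unit $i_j$ has degree two and hence two records. The sign of its record in $e_j$ is thus fair, and independent of the signs of $i_0,\dots,i_{j-1}$. It follows that $\xi_{e_1},\dots,\xi_{e_{L-1}}$ are independent fair bits. Put these edges in the first class and $e_L$ in the second. Different components are independent, so both classes have the required property. QED

**Theorem 1.** *In Cases I and II, every blind list satisfies*
$$P(FP_k\le U_k\ \text{for all }k)\ge1-\delta.$$
*The linkage selected by (3) satisfies $P(\mathrm{FDP}>\alpha)\le\delta$ and $\mathrm{FDR}\le\alpha\{1+\delta/\log(r/\delta)\}$.*

*Proof.* Condition on $\mathcal G$ and take one class from Lemma 1. Let $W_k$ be the sum of $\xi_e-\gamma(1-\xi_e)$ over its members among the first $k$ pairs, with $W_0=0$. If $\xi_e$ has mean $\beta\le\Gamma/(1+\Gamma)$, then
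$$E\,e^{\theta\{\xi_e-\gamma(1-\xi_e)\}}=\beta(1+t)+(1-\beta)(1-\Gamma t)\le1.$$
Hence $e^{\theta W_k}$ is a nonnegative supermartingale that starts at 1. The maximal inequality gives $P(\max_kW_k\ge z)\le e^{-\theta z}$.

The $r$ processes $W_k$ add up to $FP_k-\gamma D_k$. Let $Z=\max_{k\ge0}(FP_k-\gamma D_k)$. A union bound over the classes yields
$$P(Z\ge z)\le r\,e^{-\theta z/r},\qquad z>0.\tag{5}$$
Taking $z=c$ proves the first claim.

If $\hat k=0$, the FDP is zero. Otherwise $\alpha X_{\hat k}\ge\gamma D_{\hat k}+c$, so
$$\mathrm{FDP}\le\alpha\,\frac{\gamma D_{\hat k}+Z}{\gamma D_{\hat k}+c}\le\alpha\left(1+\frac{(Z-c)_+}{c}\right).$$
Thus $\mathrm{FDP}>\alpha$ implies $Z>c$. Integrating (5) gives $E(Z-c)_+\le r\delta/\theta$, and dividing by $c$ gives the FDR bound. QED

The next theorem concerns accuracy and power. For a greedy list and a threshold $s$, let $T(s)$ and $F(s)$ count the matched and unmatched pooled pairs with score at least $s$. Let $k(s)$ count the listed pairs with score at least $s$. Scores are taken to be distinct after ties are broken.

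With balanced files, the rule that links *all* between-file pairs with score at least $s$ has $T(s)$ true positives. Given $\mathcal G$, it has $F(s)/2$ false positives on average.

**Theorem 2.** *Consider Case I.*

*(a) For the greedy list and every $s$,*
$$TP_{k(s)}\ge T(s)-2\,(FP_{k(s)}+D_{k(s)}).$$
*In particular, with probability at least $1-\delta$, the selected linkage misses at most $4\alpha X_{\hat k}$ matched pairs whose score is at least that of the last selected pair.*

*(b) For balanced files and any blind list,*
$$E[D_k-FP_k\mid\mathcal G]=0,\qquad E[(D_k-FP_k)^2\mid\mathcal G]\le2(FP_k+D_k).$$
*Moreover, with probability at least $1-\delta$, $D_k\le\gamma FP_k+c$ for all $k$.*

*(c) For balanced files and the greedy list, with probability at least $1-\delta$, one has $TP_{\hat k}\ge T(s)-2F(s)$ for every $s$ such that*
$$\gamma^2F(s)/2+2c\le\alpha\{T(s)-2F(s)\}.$$

*Proof.* (a) A matched pair with score at least $s$ is either listed, or meets a listed pair with a higher score. The latter pair is unmatched, because matched pairs are disjoint. An unmatched pair meets at most two matched pairs, which proves the inequality.

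For the second statement, suppose that $\hat k>0$ and that the event of Theorem 1 holds. Since $\gamma\ge1$, both $FP_{\hat k}$ and $D_{\hat k}$ are at most $U_{\hat k}\le\alpha X_{\hat k}$.

(b) By Lemma 1, $FP_k-D_k=Y_1+Y_2$, where each $Y_j$ is a sum of independent fair signs. The total number of terms is $FP_k+D_k$, which is $\mathcal G$-measurable. The moment statements follow from $(Y_1+Y_2)^2\le2Y_1^2+2Y_2^2$. The last statement follows from the proof of Theorem 1 with $\xi_e$ replaced by $1-\xi_e$.

(c) Work on the event in (b), and let $k=k(s)$. Since $FP_k+D_k\le F(s)$,
$$(1+\gamma)D_k\le\gamma F(s)+c.$$
As $\gamma\ge1$, this gives $U_k\le\gamma^2F(s)/2+2c$. By (a), $X_k\ge TP_k\ge T(s)-2F(s)$. The condition on $s$ therefore implies $U_k\le\alpha X_k$. Hence $\hat k\ge k$, and $TP_{\hat k}\ge TP_k$. QED

**Proposition 1.** *The following hold within Case I with balanced files.*

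*(a) The ratio of the FDR of rule (1) to $\alpha$ can be arbitrarily close to 2.*

*(b) The first claim of Theorem 1 fails for some list if $c$ is replaced by a constant below $2\log(1/\delta)/\theta-2$.*

*(c) For some list of $n$ pairs, every estimator of $FP_n$ has a worst-case mean squared error of at least $n/6$.*

*Proof.* (a) Let $\alpha=1/q$ for an integer $q$. List $q$ matched pairs followed by $n$ swaps, where $2n<q$ and the two pairs of each swap are adjacent. Let $G$ count the initial swaps whose pairs are links, so that $E[G]=1-2^{-n}$.

Rule (1) cannot accept a decoy, because $X_k<2q$. It therefore stops at $q+2G$, and its FDR is $E[2G/(q+2G)]$. Divide by $\alpha$, let $q\to\infty$, and then let $n\to\infty$.

(b) List only swaps, again with adjacent pairs. The process $W_j=FP_{2j}-\gamma D_{2j}$ is a random walk with equally likely steps $2$ and $-2\gamma$. Its drift is negative, and $e^{\theta W_j/2}$ is a martingale.

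Stop the infinite walk when it first reaches a level $z>0$. The overshoot is less than 2, so bounded convergence gives
$$P(\sup_jW_j\ge z)\ge e^{-\theta(z+2)/2}.$$
This exceeds $\delta$ when $z<2\log(1/\delta)/\theta-2$. The same is then true for a sufficiently long finite list.

(c) Fix the pooled values and $n$ listed pairs. Let each pair independently be one unit, or two units with one record each, with probability $1/2$. Given the signs, the links are false independently with probability $1/3$. The expected number of links is $3n/4$. The Bayes risk is therefore $(3n/4)(2/9)=n/6$. QED

## Appendix B. Exact keys

The keys take values in a finite set $\mathcal K$, and the maps that compute them are chosen independently of the data. A unit is described by a pair $(x,y)$ of keys, where $*$ denotes an absent record or a missing key. Let $FP$ count the false positives of the rule in Section 4.5, and let $\nu\ge1$ be the total number of records.

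The proof uses the following case of Finner's (1992) inequality. If $f_k\ge0$ are finitely many functions of independent variables, and each variable enters at most two of them, then
$$E\prod_kf_k\le\prod_k\left(E f_k^2\right)^{1/2}.\tag{6}$$

**Theorem 3.** *Suppose that the units are iid, with an arbitrary law for $(x,y)$. Then $E[FP]\le2\sqrt{E[D^A]E[D^B]}$. Moreover, fix $w>0$ and $0<t<\min(w,1/w)$. With probability at least $1-\delta$,*
$$FP\le\frac{-\log(1-tw)\,D^A-\log(1-t/w)\,D^B+2\log(e\sqrt\nu/\delta)}{\log(1+t)}.$$

*Proof.* For $k\in\mathcal K$, let $A_k$ count the units with $x=k\ne y$. Let $B_k$ count those with $y=k\ne x$, and $C_k$ those with $x=y=k$. Key $k$ contributes to $FP$, $D^A$ or $D^B$ exactly when $(A_k,B_k,C_k)$ equals $(1,1,0)$, $(2,0,0)$ or $(0,2,0)$, respectively. Denote these three indicators by $I_k$, $I_k^A$ and $I_k^B$.

Whether the number of units is fixed or Poisson, their expectations have the form
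$$E I_k=q_ka_kb_k,\qquad E I_k^A=q_ka_k^2/2,\qquad E I_k^B=q_kb_k^2/2,\tag{7}$$
with $q_k,a_k,b_k\ge0$. This is immediate from the multinomial and Poisson formulas. The first claim follows by the Cauchy–Schwarz inequality.

For the second claim, condition on the number $n$ of units with $(x,y)\ne(*,*)$. These units are iid and $n\le\nu$. The case $n=0$ is trivial.

Temporarily replace $n$ by a Poisson variable with mean $n$. The numbers of units of each type $(x,y)$ are then independent, and each affects at most two keys. Put
$$H_k=\log(1+t)\,I_k+\log(1-tw)\,I_k^A+\log(1-t/w)\,I_k^B.$$
The three indicators are mutually exclusive, so (7) gives
$$E e^{H_k}=1+tq_k\left(a_kb_k-\frac{wa_k^2}{2}-\frac{b_k^2}{2w}\right)\le1.$$
Apply (6) with $f_k=e^{H_k/2}$. By Markov's inequality, $P(\sum_kH_k\ge2z)\le e^{-z}$ in the Poisson model.

The Poisson variable equals $n$ with probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$. With exactly $n$ units, the same event therefore has probability at most $e\sqrt n\,e^{-z}$. Take $z=\log(e\sqrt n/\delta)$ and use $n\le\nu$. QED

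## Appendix C. Procedures with an estimable accuracy

Fix a finite block $R$ of pooled records. Let $M$ be its unknown set of matched pairs, which may be any matching on $R$. Under $P_M$, the signs are uniform subject to $\sigma_u\sigma_v=-1$ for all $uv\in M$. This model satisfies (A1)–(A3) with balanced files.

A linkage rule is a family of functions $f_e:\{-1,1\}^R\to\{0,1\}$, where $f_e$ indicates that pair $e$ is linked. Write
$$f_e(\sigma)=\sum_{S\subset R}\hat f_e(S)\,\sigma_S,\qquad \sigma_S=\prod_{u\in S}\sigma_u.$$
For a pair $e\subset S$, define
$$w_S(e)=\hat f_e(S)-\hat f_e(S\setminus e).$$

The rule is applied separately to $n$ independent copies of the block, each with its own unknown matching. Since the number of links is observed, estimating the false positives is equivalent to estimating the true positives.

**Theorem 4.** *Suppose that, for each $S\subset R$ of even size, $\sum_{e\in M}w_S(e)$ has the same value for all perfect matchings $M$ of $S$. Then the total number of true positives has an unbiased estimator whose mean squared error is $O(n)$, uniformly in the matchings.*

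*Otherwise there is $\varepsilon>0$ such that, for all $n$, every estimator has a worst-case mean absolute error of at least $\varepsilon n$.*

*Proof.* Let $V(M)$ be the set of records covered by $M$. The mean of $\sigma_S$ is $(-1)^{|S|/2}$ if $S$ is a union of pairs of $M$, and zero otherwise. That is,
$$E_M[\sigma_S]=\sum_{M'\subset M}(-1)^{|M'|}\,I\{V(M')=S\}.\tag{8}$$
The expected number of true positives in a block is therefore
$$\tau(M)=\sum_{e\in M}\ \sum_{M'\subset M}(-1)^{|M'|}\hat f_e(V(M')).$$
Assign each term with $e\notin M'$ to the matching $M'\cup\{e\}$. This gives
$$\tau(M)=\sum_{M'\subset M}(-1)^{|M'|}\sum_{e\in M'}w_{V(M')}(e).\tag{9}$$

Suppose that the condition holds, and let $w(S)$ be the common value of the sum. By (8) and (9), the statistic $g=\sum_{|S|\text{ even}}w(S)\sigma_S$ satisfies $E_M[g]=\tau(M)$ for every $M$. Add $g$ over the blocks. The errors of the blocks are independent, bounded and centred, which proves the first claim.

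Now suppose that two perfect matchings $M_1$ and $M_2$ of a set $S$ give different sums. Define a signed measure on matchings by
$$\mu=\sum_{M\subset M_1}(-1)^{|M_1\setminus M|}\delta_M-\sum_{M\subset M_2}(-1)^{|M_2\setminus M|}\delta_M,$$
where $\delta_M$ is the unit mass at $M$. For any function of the form $h(M)=\sum_{M'\subset M}h'(M')$, Möbius inversion gives
$$\int h\,d\mu=h'(M_1)-h'(M_2).$$
Since $V(M_1)=V(M_2)$, equation (8) shows that $\int E_M[\sigma_{S'}]\,d\mu=0$ for every $S'\subset R$, including the empty set. By (9), $\int\tau\,d\mu\ne0$.

The positive and negative parts of $\mu$ thus have equal mass. After normalization, they are two priors that give the same law to the signs, but different means $\tau^+\neq\tau^-$ to $\tau$.

Draw the $n$ matchings independently from either prior. An integrable estimator has the same expectation in both cases, whereas the true positives have expectations $n\tau^+$ and $n\tau^-$. One of the two mean absolute errors is therefore at least $n|\tau^+-\tau^-|/2$. An estimator that is not integrable has infinite error. QED

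For a blind list, $f_e=(1-\sigma_e)/2$ on the listed pairs and $f_e=0$ elsewhere. The only nonzero weights are $w_e(e)=-1$, so the condition holds and $g$ is the number of links minus the number of decoys.

For both rules in Section 5 and $S=\{1,2,3,4\}$, one has $w_S(23)=1/4$, and all the other weights $w_S(e)$ are zero. The condition fails for $M_1=\{23,14\}$ and $M_2=\{12,34\}$, and the two priors in the proof are Scenarios I and II.
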